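\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\bf 1}}
\def\sE{{\mathcal E}}
\def\sH{{\mathcal H}}
\def\wt{\widetilde}
\def\diam{{\rm diam}}
\def\HKB{${\bf HK^h_B}$}
\def\HKU{${\bf HK^h_U}$}
\allowdisplaybreaks

\begin{document}

\title[Heat kernel estimates for arbitrary subordinators]
{Heat kernel estimates for subordinate Markov processes with arbitrary subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided estimates for the transition density of a subordinate Markov process with no assumption on the subordinator. The estimates hold at all times and points, and their constants do not depend on the subordinator. This removes the scaling hypothesis from the main theorem of Cho, Kim, Song and Vondra\v{c}ek. The proof rests on an explicit estimate, with absolute constants, of the probability that a subordinator has a prescribed order of magnitude. We also give conditions, and converses, for the estimates to take simpler forms.
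\end{abstract}

\maketitle

\section{Introduction}

Subordination is a basic way of producing non-local operators from a given Markov generator. Let $Y$ be a Markov process with generator $L$ and heat kernel $p(t,x,y)$. Let $S$ be an independent subordinator with Laplace exponent
$$
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda u})\,\nu(du).
$$
Then $X_t:=Y_{S_t}$ has generator $-\phi(-L)$ and heat kernel
\begin{equation}\label{e:q}
q(t,x,y)=\E\big[p(S_t,x,y);\,S_t>0\big]\in[0,\infty].
\end{equation}
The restriction to $S_t>0$ matters only for bounded $\phi$, in which case the law of $X_t$ has an additional atom at the starting point.

Cho, Kim, Song and Vondra\v{c}ek \cite[Theorems 4.2 and 4.3]{CKSV} found sharp estimates of $q$ for a wide class of processes $Y$ in open subsets of metric measure spaces. Their kernel $p$ may have a Gaussian part, a jump part and a boundary factor. Their subordinator has no drift, and its L\'evy tail $w(s):=\nu(s,\infty)$ satisfies
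\begin{equation}\tag{Poly-$R_1$}
c_1\Big(\frac us\Big)^{\beta_1}\le\frac{w(s)}{w(u)}\le c_2\Big(\frac us\Big)^{\beta_2},\qquad 0<s\le u<R_1,
\end{equation}
with $\beta_2\ge\beta_1>0$, and with $R_1=\infty$ if the state space is unbounded. This excludes geometric stable and compound Poisson subordinators. In unbounded spaces it also excludes all tempered and truncated ones.

Other two-sided estimates also rely on some regularity of $S$. Grzywny and Trojan \cite{GT} assume that $\phi$ has scaling indices in $(0,1)$. Scaling conditions which allow the index $1$ are used in \cite{Mi, BKKL}. Isotropic unimodal L\'evy processes with exponents in a de Haan class are treated in \cite{GRT}. For jump kernels of subordinate processes see \cite{LM, Ku}.

The aim of this paper is to estimate $q$ for \emph{every} subordinator. For $s,t>0$ put
$$
\mu(s):=b+\int_{(0,s]}u\,\nu(du),\qquad I_n(s):=\Big(\frac{s}{2n},\frac sn\Big],\qquad
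W_t(s):=\sup_{n\ge1}\Big(\frac{t\,\nu(I_n(s))}{8n}\Big)^n,
$$
where $n$ runs over the integers, and define
\begin{equation}\label{e:eta}
\eta_t(s):=e^{-t\phi(1/s)}\times\begin{cases}1&\text{if } 2t\mu(s)\ge s,\\ W_t(s)&\text{if }2t\mu(s)<s.\end{cases}
\end{equation}
The $n$-th term in $W_t(s)$ corresponds to reaching the level $s$ by $n$ jumps of comparable size. For $K\ge1$ and $\gamma>0$, let $\sH(K,\gamma)$ be the class of Borel functions $f:(0,\infty)\to[0,\infty)$ such that
$$
s^\gamma f(s)\le Ku^\gamma f(u),\qquad 0<s\le u.
$$
Throughout the paper, $A:=2000$.

\begin{thm}\label{t:intro}
Let $S$ be any subordinator, let $t>0$ and let $x,y$ be points of the state space.

\noindent(1) If $p(\cdot,x,y)\in\sH(K,\gamma)$, then, with $C$ depending only on $K$ and $\gamma$,
$$
C^{-1}\int_0^\infty p(s/12,x,y)\,\eta_t(s)\frac{ds}s\le q(t,x,y)\le C\int_0^\infty p(As,x,y)\,\eta_t(s)\frac{ds}s .
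$$
(2) Let $\Pi_t$ be the explicit function in \eqref{e:Pi}. With no assumption on $p$, and with an absolute constant $C$,
$$
C^{-1}\int_0^\infty \inf_{s/A<u<As}p(u,x,y)\,\Pi_t(s)\frac{ds}s\le q(t,x,y)\le C\int_0^\infty \sup_{s/A<u<As}p(u,x,y)\,\Pi_t(s)\frac{ds}s .
$$
\end{thm}

Part (1) leads to our main result, Theorem \ref{t:main}, which covers every underlying process of \cite{CKSV} and every subordinator. In the notation of that paper, recalled in Section \ref{s:setup}, the result for an unbounded state space reads
\begin{align*}
q(t,x,y)\asymp{}&\frac{C_0}{V(x,r)\Psi(r)}\int_0^{\Phi(r)}h(s,x,y)\,\eta_t(s)\,ds\\
&+\int_0^\infty\frac{h(s,x,y)}{V(x,\Phi^{-1}(s))}\exp\Big(-\frac{cr^2}{\Phi^{-1}(s)^2}\Big)\eta_t(s)\frac{ds}s,\qquad r=\rho(x,y).
\end{align*}
The same $t$ appears in the upper and the lower bound. The following special case shows why this matters. Let $D\subset\R^d$ be a bounded $C^{1,1}$ open set and let $\alpha\in(0,2]$, with $D$ connected if $\alpha=2$. Let $Y$ be the isotropic $\alpha$-stable process killed on leaving $D$, and let $\lambda_D$ be its principal eigenvalue. Write $\delta_D(x):={\rm dist}(x,D^c)$.

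\begin{thm}\label{t:log}
Suppose that $\phi(\lambda)=\log\lambda+O(1)$ as $\lambda\to\infty$.

\noindent(1) Let $0<T<d/\alpha$. For $0<t\le T$ and $x,y\in D$ with $r=|x-y|>0$,
$$
q(t,x,y)\simeq r^{\alpha t-d}\Big(1\wedge\frac{\delta_D(x)}r\Big)^{\alpha/2}\Big(1\wedge\frac{\delta_D(y)}r\Big)^{\alpha/2}\times
\begin{cases}t,&\alpha=2,\\[2pt]
1\wedge t\log\Big(e+\dfrac{r}{\delta_D(x)\vee\delta_D(y)}\Big),&\alpha<2.\end{cases}
$$
(2) The estimate $q(t,x,y)\simeq e^{-t\phi(\lambda_D)}\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}$ holds on $[T,\infty)\times D\times D$ if and only if $T>1+d/\alpha$.
\end{thm}

\begin{remark}
Theorem \ref{t:log} applies to $\phi(\lambda)=\beta^{-1}\log(1+\lambda^\beta)$, $0<\beta\le1$, and also to the purely atomic measure $\nu=\sum_{k\ge0}\delta_{e^{-k}}$. Replacing $t$ by a constant multiple changes the power of $r$. So bounds for $S_t$ which lose a constant in the exponent would not be enough here.
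\end{remark}

We now describe the contents of the paper. Section \ref{s:sub} contains the probabilistic core, Theorem \ref{t:local}, and the proof of Theorem \ref{t:intro}. There is much earlier work on \emph{tail} probabilities. Hahn and Klass \cite{HK}, Hitczenko and Montgomery-Smith \cite{HM}, and Klass and Nowicki \cite{KN} estimate right tails of general sums by truncating the summands and applying an exponential bound. Our Lemma \ref{l:right} is a Poisson version of their method. For left tails of subordinators see Jain and Pruitt \cite{JP} and \cite{CK1}. However, $p(\cdot,x,y)$ is not monotone, and tail estimates that hold up to constants cannot be subtracted without a condition like (Poly-$R_1$). We therefore estimate $\P(s\le S_t\le2s)$ directly. Pointwise bounds for the density of $S_t$, under regularity assumptions, can be found in \cite{GLT, CK2}.

Section \ref{s:setup} recalls the framework of \cite{CKSV}. In Section \ref{s:hk} we prove Theorem \ref{t:main}. We then give a three-term estimate which needs only lower scaling of $\phi$ (Theorem \ref{t:closed}). Proposition \ref{p:converse} shows that lower scaling is necessary for that theorem, and that for diffusions the formula of \cite{CKSV} forces (Poly-$\infty$). Theorem \ref{t:large} deals with large times in bounded sets. Section \ref{s:ex} contains the proof of Theorem \ref{t:log} and an example with bounded jumps. We do not discuss the Green function and the Harnack inequality, which are also studied in \cite{CKSV}.

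\smallskip
{\bf Notation}: We write $f\lesssim g$ if $f\le Cg$ in the stated range, and $f\simeq g$ if $f\lesssim g\lesssim f$. If $F_c$ is an expression containing a parameter $c$, then $f\asymp F_c$ means that $F_{c_1}\lesssim f\lesssim F_{c_2}$ for some constants $c_1,c_2>0$. In proofs, the values of $c,c'$ may change from line to line. As usual $a\wedge a'=\min\{a,a'\}$, $a\vee a'=\max\{a,a'\}$ and $\inf\emptyset=\infty$.

\section{Estimates on distributions of subordinators}\label{s:sub}

In this section $S$ is an arbitrary subordinator. The jumps of $S$ up to time $t$ form a Poisson random measure with intensity $t\nu$. Let $M_t$ be the largest of them, with $M_t=0$ if there is none. Since $\frac12(1\wedge z)\le1-e^{-z}\le1\wedge z$,
\begin{equation}\label{e:phi}
\tfrac12\big(w(s)+\mu(s)/s\big)\le\phi(1/s)\le w(s)+\mu(s)/s .
\end{equation}
Moreover,
\begin{equation}\label{e:xn}
\frac{t\nu(I_n(s))}{8n}\le\frac t{4s}\int_{(0,s/n]}u\,\nu(du)\le\frac{t\mu(s)}{4s}.
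\end{equation}
Hence $W_t(s)<\infty$, and
\begin{equation}\label{e:eta-rough}
1\wedge\frac{t\nu(s/2,s]}8\le e^{t\phi(1/s)}\eta_t(s)\le1\wedge\frac{2t\mu(s)}s .
\end{equation}
For $\lambda\ge0$, let $S^{(\lambda)}$ be the subordinator with drift $b$ and L\'evy measure $e^{-\lambda u}\nu(du)$. Its Laplace exponent is $\phi(\lambda+\cdot)-\phi(\lambda)$, so for Borel $f\ge0$,
\begin{equation}\label{e:tilt}
\E\big[e^{-\lambda S_t}f(S_t)\big]=e^{-t\phi(\lambda)}\,\E f\big(S^{(\lambda)}_t\big).
\end{equation}

Define
$$
F(v):=b+\int_0^\infty(w(u)-v)^+du,\qquad\omega(z):=\inf\{v\ge0:F(v)\le z\}.
$$
Thus $\omega(z)$ is the mass that must be removed from the top of $\nu$ to bring the mean of $S_1$ down to $z$. The function $F:[0,\infty)\to[0,\infty]$ is non-increasing, continuous, and finite on $(0,\infty)$. It satisfies $F(w(s))=\mu(s)$ and $F(\infty)=b$. Set
\begin{equation}\label{e:Pi}
\Omega_t(s):=t\big(w(s)\vee\omega(s/t)\big),\qquad
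\Pi_t(s):=e^{-\Omega_t(s)}\big(W_t(s)\vee\1_{\{2t\mu(s)\ge s\}}\big).
\end{equation}
Since $F(w(s))=\mu(s)$,
\begin{equation}\label{e:Omega}
\Omega_t(s)=tw(s)\quad\text{whenever }t\mu(s)\le s .
\end{equation}

Replacing $(b,\nu)$ by $(tb,t\nu)$ reduces every statement of this section to $t=1$. \emph{In the proofs of this section we take $t=1$ and drop the index $t$.} We also write $I_n$ for $I_n(s)$.

\begin{lemma}\label{l:right}
If $t\mu(s)\le2s$, then $\P(S_t\ge21s,\ M_t\le s)\le e^{-tw(s)}W_t(s)$.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of the drift and the jumps of size at most $s$. The probability in question equals $e^{-w(s)}\P(Z\ge21s)$. By \eqref{e:xn}, $W(s)\le1/2$. Take any $v>0$ with $W(s)\le e^{-v}$, so that $\nu(I_n)\le8ne^{-v/n}$ for all $n$. Put $\lambda=v/s$.

The set $(1/\lambda,s]$ is covered by the intervals $I_n$ with $n=2^i<v$, $i\ge0$. On $I_n$ we have $e^{\lambda u}\le e^{v/n}$. Using also $e^z-1\le2z$ for $0\le z\le1$, we get
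$$
\log\E e^{\lambda Z}=b\lambda+\int_{(0,s]}(e^{\lambda u}-1)\nu(du)\le2\lambda\mu(s)+\sum_{n=2^i<v}8n\le20v .
$$
So $\P(Z\ge21s)\le e^{-21v+20v}=e^{-v}$. Now let $e^{-v}$ decrease to $W(s)$.
\end{proof}

The next two lemmas use the following splitting, stated for $t=1$. Fix $s$ with $\Omega:=\Omega(s)<\infty$. Write $\nu=\nu'+\nu''$, where
$$
\nu'(u,\infty)=(w(u)-\Omega)^+,\qquad\nu''(u,\infty)=w(u)\wedge\Omega .
$$
We realize $S$ as an independent sum $S'+S''$, where $S'$ has drift $b$ and L\'evy measure $\nu'$, and $S''$ is compound Poisson with L\'evy measure $\nu''$. Then
\begin{equation}\label{e:split}
\nu'(s,\infty)=0,\qquad\nu''(0,\infty)\le\Omega,\qquad\E S'=F(\Omega)=\mu(s)\wedge s .
\end{equation}
For the last equality, use \eqref{e:Omega} if $\mu(s)\le s$. If $\mu(s)>s$, the continuity of $F$ gives $\omega(s)>w(s)$ and $F(\omega(s))=s$.

\begin{lemma}\label{l:lower}
For all $s,t>0$ we have $\Pi_t(s)\le24\,\P(s/4\le S_t\le24s)$.
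\end{lemma}

\begin{proof}
We may assume $\Omega<\infty$. Fix $n\ge1$ and consider three independent events:
\begin{itemize}
\item $S$ has exactly $n$ jumps in $I_n$;
\item $S''$ has no jump outside $I_n$;
\item the drift and the jumps of $S'$ outside $I_n$ add up to at most $2s$.
\end{itemize}
On their intersection $s/2<S\le3s$. By \eqref{e:split}, the third event has probability at least $1/2$, and $\nu'(I_n)\le2n$. Therefore
$$
\P(s/2<S\le3s)\ge\frac12\,\frac{\nu(I_n)^n}{n!}\,e^{-\nu'(I_n)-\nu''(0,\infty)}\ge\frac12e^{-\Omega}\Big(\frac{\nu(I_n)}{e^2n}\Big)^n .
$$
As $e^2<8$, this gives $e^{-\Omega}W(s)\le2\,\P(s/2<S\le3s)$.

Suppose now that $2\mu(s)\ge s$. Then $s/2\le\E S'\le s$ and ${\rm Var}\,S'\le s\,\E S'\le2(\E S')^2$. The Paley--Zygmund inequality gives $\P(S'\ge s/4)\ge1/12$, and Markov's inequality gives $\P(S'>24s)\le1/24$. Since $\P(S''=0)\ge e^{-\Omega}$, we get $\P(s/4\le S\le24s)\ge e^{-\Omega}/24$.
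\end{proof}

In the next lemma no constant is lost in front of $\Omega_t(s)$.

\begin{lemma}\label{l:left}
If $2t\mu(s)\ge s$, then $\P(S_t\le s/200)\le\Pi_t(s)$.
\end{lemma}

\begin{proof}
If $b\ge s$, the left-hand side is zero. If $\mu(s)\le s$, then $\P(S\le s)\le e^{-w(s)}\le\Pi(s)$ by \eqref{e:Omega}.

Assume $b<s<\mu(s)$. Then $\Omega<\infty$ and $\E S'=s>b$, so $\nu'\ne0$. Hence $a:=\inf\{u>0:w(u)\le\Omega\}$ lies in $(0,s]$. The measure $\nu'$ is carried by $(0,a]$. The measure $\nu''$ is carried by $[a,\infty)$ and has mass exactly $\Omega$. Put $N=s/a$.

From $e^{-z}\le1-z+z^2/2$ we get $\E e^{-\lambda S'}\le\exp(-\lambda s+\lambda^2as/2)$ for $\lambda>0$. Taking $\lambda=1/(2a)$ gives
\begin{equation}\label{e:left1}
\P(S'\le s/2)\le e^{-N/8}.
\end{equation}

Next define $v\ge0$ by $e^v=1\vee W(s)$, so that $\nu(I_n)\le8ne^{v/n}$. Take $\lambda=(2v+12N)/s$. The intervals $I_n$ with $n=2^i\le N$ cover $[a,s]$, whence
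$$
\int_{[a,s]}e^{-\lambda u}\nu(du)\le\sum_{n=2^i\le N}8n\,e^{v/n}e^{-(v+6N)/n}\le16e^{-6}N\le\frac N{25}.
$$
Consequently,
\begin{align*}
\P(S''\le s/200)&\le e^{\lambda s/200}\,\E\big[e^{-\lambda S''};\ S''\text{ has no jump larger than }s\big]\\
&=\exp\Big(\frac{\lambda s}{200}-\Omega+\int_{[a,s]}e^{-\lambda u}\nu''(du)\Big)\le\exp\Big(\frac v{100}+\frac N{10}-\Omega\Big).
\end{align*}
Multiplying by \eqref{e:left1}, we obtain $\P(S\le s/200)\le e^{v-\Omega}=\Pi(s)$.
\end{proof}

\begin{thm}\label{t:local}
There is an absolute constant $C$ such that, for every subordinator and all $t,\sigma>0$,
$$
\P(\sigma/4\le S_t\le24\sigma)\ge\frac{\Pi_t(\sigma)}{24}\qquad\text{and}\qquad
\P(\sigma\le S_t\le2\sigma)\le C\int_{\sigma/42}^{1600\sigma}\Pi_t(s)\frac{ds}s .
$$
\end{thm}

\begin{proof}
The first bound is Lemma \ref{l:lower}. For the second, let $J=[\sigma/42,800\sigma]$ and $\Sigma=\{s\in J:\mu(s)\ge s\}$. Since $\mu$ is non-decreasing, a non-empty $\Sigma$ has a largest element $s_0$, and $2\mu(s)\ge s$ for $s\in[s_0,2s_0]$.

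\emph{Case 1: $\Sigma\neq\emptyset$ and $s_0\ge400\sigma$.} Lemma \ref{l:left} gives $\P(S\le2\sigma)\le\Pi(s)$ for $s\in[s_0,2s_0]$. Integrate this against $ds/s$.

In the remaining cases $\mu(2\sigma)\le\mu(800\sigma)<800\sigma$, so $\nu(\sigma/42,2\sigma]\le42\cdot800$. Thus, with an absolute constant $c_1$,
\begin{equation}\label{e:wcomp}
\P(S\le2\sigma)\le e^{-w(2\sigma)}\le c_1e^{-w(s)},\qquad s\ge\sigma/42 .
\end{equation}

\emph{Case 2: $\Sigma\neq\emptyset$ and $s_0<400\sigma$.} For $s\in(s_0,2s_0]\subset J$ we have $s/2\le\mu(s)<s$, so $\Pi(s)\ge e^{-w(s)}$. Integrate \eqref{e:wcomp} over these $s$.

\emph{Case 3: $\Sigma=\emptyset$.} By \eqref{e:Omega}, $\Pi(s)\ge e^{-w(s)}W(s)\ge e^{-w(s)}\nu(s/2,s]/8$ on $J$. For $s\in[\sigma/42,\sigma/21]$, Lemma \ref{l:right} gives
$$
\P(S\ge\sigma,\ M\le\sigma/42)\le\P(S\ge21s,\ M\le s)\le\Pi(s).
$$
By Fubini's theorem and \eqref{e:wcomp},
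\begin{align*}
\P(\sigma/42<M\le2\sigma)&\le e^{-w(2\sigma)}\nu(\sigma/42,2\sigma]\\
&\le\frac{e^{-w(2\sigma)}}{\log2}\int_{\sigma/42}^{4\sigma}\nu(s/2,s]\frac{ds}s\le\frac{8c_1}{\log2}\int_{\sigma/42}^{4\sigma}\Pi(s)\frac{ds}s .
\end{align*}
These two events cover $\{\sigma\le S\le2\sigma\}$.
\end{proof}

For a Borel function $f:(0,\infty)\to[0,\infty]$, let $f_*(s)$ and $f^*(s)$ be its infimum and supremum over $(s/A,As)$. These functions are semicontinuous. We use the convention $f(0)=0$.

\begin{thm}\label{t:transfer}
(i) There is an absolute constant $C$ such that, for every subordinator, every $t>0$ and every Borel $f\ge0$,
$$
C^{-1}\int_0^\infty f_*(s)\Pi_t(s)\frac{ds}s\le\E f(S_t)\le C\int_0^\infty f^*(s)\Pi_t(s)\frac{ds}s .
$$
(ii) There is $C=C(K,\gamma)$ such that, for every subordinator, every $t>0$ and every $f\in\sH(K,\gamma)$,
$$
C^{-1}\int_0^\infty f(s/12)\eta_t(s)\frac{ds}s\le\E f(S_t)\le C\int_0^\infty f(As)\eta_t(s)\frac{ds}s .
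$$
\end{thm}

\begin{proof}
(i) By Theorem \ref{t:local} and Fubini's theorem,
$$
\int_0^\infty f_*(s)\Pi(s)\frac{ds}s\le24\,\E\int_{S/24}^{4S}f_*(s)\frac{ds}s\le24\log(96)\,\E f(S).
$$
If $\sigma/42\le s\le1600\sigma$, then $f\le f^*(s)$ on $[\sigma,2\sigma]$. Hence
$$
\log(2)\,\E f(S)=\int_0^\infty\E[f(S);\sigma\le S\le2\sigma]\frac{d\sigma}\sigma\le C\int_0^\infty\int_{\sigma/42}^{1600\sigma}f^*(s)\Pi(s)\frac{ds}s\frac{d\sigma}\sigma .
$$
Changing the order of integration gives the upper bound.

(ii) If $2\mu(s)\ge s$, then $\Pi(s)\le24\,\P(S\le24s)\le24e^{24}e^{-\phi(1/s)}$. If $2\mu(s)<s$, then $\Pi(s)=e^{-w(s)}W(s)\le e^{1/2}\eta(s)$ by \eqref{e:phi}. So $\Pi\le24e^{24}\eta$ everywhere. Since $f^*(s)\le KA^{2\gamma}f(As)$, the upper bound follows from (i).

For the lower bound we claim that
\begin{equation}\label{e:claim}
\eta(s)\le28\,\E\big[e^{-S/s};\,S\ge s/12\big]=28\,e^{-\phi(1/s)}\,\P\big(S^{(1/s)}\ge s/12\big).
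\end{equation}
The equality is \eqref{e:tilt}. Suppose first that $2\mu(s)\ge s$. Let $Z$ be the sum of the drift and the jumps of $S^{(1/s)}$ of size at most $s$. Then $\E Z\ge\mu(s)/e\ge s/6$ and ${\rm Var}\,Z\le s\,\E Z\le6(\E Z)^2$. By the Paley--Zygmund inequality, $\P(Z\ge s/12)\ge1/28$.

Suppose next that $2\mu(s)<s$. By \eqref{e:xn}, the number of jumps of $S^{(1/s)}$ in $I_n$ is Poisson with mean $z\in[\nu(I_n)/e,\,n]$. So for every $n$,
$$
\P\big(S^{(1/s)}>s/2\big)\ge\frac{e^{-z}z^n}{n!}\ge\Big(\frac z{en}\Big)^n\ge\Big(\frac{\nu(I_n)}{8n}\Big)^n .
$$
This proves \eqref{e:claim}.

For $s\le12S$ we have $f(s/12)\le K(12S/s)^\gamma f(S)$. Therefore
$$
\int_0^\infty f(s/12)\eta(s)\frac{ds}s\le28\,\E\int_0^{12S}f(s/12)e^{-S/s}\frac{ds}s\le28K\,12^\gamma\,\Gamma(\gamma)\,\E f(S).
$$
The proof is complete.
\end{proof}

Theorem \ref{t:intro} is Theorem \ref{t:transfer} with $f=p(\cdot,x,y)$.

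\section{Setup and main assumptions}\label{s:setup}

We follow \cite[Section 3]{CKSV}, omitting the hypotheses that we do not need. Let $(E,\rho)$ be a locally compact separable metric space with a Radon measure $m$. We assume that $V(x,r):=m(B(x,r))$ is positive and finite for $r>0$. Let $D\subset E$ be open. We assume that, for some $d_2>0$,
\begin{equation}\label{e:VD}
V(x,r_2)\lesssim(r_2/r_1)^{d_2}\,V(x,r_1),\qquad x\in D,\ 0<r_1\le r_2 .
\end{equation}
If $D$ is bounded, \eqref{e:VD} is required only for $r_2$ in bounded intervals, with a constant depending on the interval.

Let $\Phi$ be an increasing bijection of $[0,\infty)$ such that, for some $\alpha_2\ge\alpha_1>0$,
\begin{equation}\label{e:Phi}
(r_2/r_1)^{\alpha_1}\lesssim\Phi(r_2)/\Phi(r_1)\lesssim(r_2/r_1)^{\alpha_2},\qquad0<r_1\le r_2 .
\end{equation}
Let $\Psi$ be any function with $\Psi\ge\Phi$. A \emph{boundary function} is a map $h:(0,\infty)\times D\times D\to[0,1]$ which is non-increasing in its first variable and satisfies, for some $\gamma_0\ge0$,
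$$
s^{\gamma_0}h(s,x,y)\lesssim u^{\gamma_0}h(u,x,y),\qquad0<s\le u,\ x,y\in D .
$$
For bounded $D$, only times $s\le1$ enter the next definition. In that case we may and do assume that $h(s,x,y)=h(1,x,y)$ for $s\ge1$.

Let $Y^D$ be a Hunt process in $D$ with heat kernel $p_D$. Fix $C_0\in\{0,1\}$ and $\theta>0$. With $r=\rho(x,y)$, consider the estimate
\begin{equation}\label{e:HK}
p_D(s,x,y)\asymp h(s,x,y)\left[\frac1{V(x,\Phi^{-1}(s))}\wedge\left(\frac{C_0s}{V(x,r)\Psi(r)}+\frac{\exp\big(-c(r/\Phi^{-1}(s))^\theta\big)}{V(x,\Phi^{-1}(s))}\right)\right].
\end{equation}

\begin{defn}\label{d:HK}
(a) Condition \HKB\ means that $D$ is bounded, that \eqref{e:HK} holds on $(0,1]\times D\times D$, and that $p_D(s,x,y)\simeq e^{-\lambda_Ds}h(1,x,y)$ on $[1,\infty)\times D\times D$ for some $\lambda_D>0$.

(b) Condition \HKU\ means that $D$ is unbounded and \eqref{e:HK} holds on $(0,\infty)\times D\times D$. In this case we put $\lambda_D:=0$.
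\end{defn}

The conditions of \cite{CKSV} correspond to $\theta=2$, and many examples are listed there. Other values of $\theta$ cover sub-Gaussian kernels. \emph{From now on one of these two conditions is assumed}, and $q$ is given by \eqref{e:q} with $p=p_D$.

Put $\bar s:=s\wedge1$ under \HKB\ and $\bar s:=s$ under \HKU. For $x,y\in D$ we write $r=\rho(x,y)$, $R=\Phi(r)$ and
\begin{align*}
g(s)&:=\frac{h(s,x,y)}{V(x,\Phi^{-1}(\bar s))},& j(s)&:=\frac{C_0\,s\,h(s,x,y)}{V(x,r)\Psi(r)}\1_{\{s\le R\}},\\
\sE_c(s)&:=\exp\big(-c(r/\Phi^{-1}(s))^\theta\big),& k_c(s)&:=j(s)+g(s)\sE_c(s),
\end{align*}
with $j=0$ if $x=y$. The dependence on $x,y$ is suppressed, and no constant below depends on $x,y$. The functions $g(s)$ and $j(s)/s$ are non-increasing. Since $\Psi\ge\Phi$, we have $j\le g$ and so $k_c\le2g$. Set $\gamma:=\gamma_0+d_2/\alpha_1$.

\begin{lemma}\label{l:k}
(i) $p_D(s,x,y)\asymp e^{-\lambda_Ds}k_c(s)$ for all $s>0$.

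\noindent(ii) For each $c>0$ there is $K$ such that $g,k_c\in\sH(K,\gamma)$.

\noindent(iii) For each $a\ge1$ there is $L\ge1$ such that, for all $c>0$ and $s\le u\le as$,
$$
\sE_{Lc}(u)\le\sE_c(s)\qquad\text{and}\qquad k_{Lc}(u)\le a\,k_c(s).
$$
(iv) For all $c,N>0$ we have $g(s)\sE_{c}(s)\lesssim(s/R)^Ng(R)\sE_{c/2}(s)$ for $s\le R$.

\noindent(v) If $C_0=1$ and $\Psi\simeq\Phi$, then $(s/R)g(R)\lesssim j(s)$ for $s\le R$, and $k_c\simeq k_1$ for each $c>0$.
\end{lemma}

\begin{proof}
(i) Suppose that $s=\bar s$. If $s>R$, then $k_c(s)$ and the right-hand side of \eqref{e:HK} are both comparable to $g(s)$. If $s\le R$, that right-hand side equals $g\wedge k_c$, which lies between $k_c/2$ and $k_c$. Suppose now that $D$ is bounded and $s>1$. Then $\sE_c(s)\simeq1$, and $V(x,\Phi^{-1}(1))\simeq1$ by \eqref{e:VD}. So $k_c(s)\simeq h(1,x,y)$.

(ii) The claim for $g$ follows from \eqref{e:VD}, \eqref{e:Phi} and the assumption on $h$. It passes to $g\sE_c$, because $\sE_c$ is non-decreasing. For $s\le u\le R$ we have $s^\gamma j(s)\lesssim u^\gamma j(u)$. For $s\le R<u$ we have $s^\gamma j(s)\le s^\gamma g(s)\lesssim u^\gamma g(u)\le e^cu^\gamma k_c(u)$.

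(iii) By \eqref{e:Phi}, there is $L$ with $\Phi^{-1}(as)^\theta\le L\,\Phi^{-1}(s)^\theta$ for all $s$. Also $g(u)\le g(s)$ and $j(u)\le aj(s)$.

(iv) We have $g(s)\lesssim(R/s)^\gamma g(R)$. By \eqref{e:Phi}, $r/\Phi^{-1}(s)\gtrsim(R/s)^{1/\alpha_2}$, so $\sE_{c/2}(s)\lesssim(s/R)^{N+\gamma}$.

(v) The first claim follows from the monotonicity of $h$ and from $V(x,\Phi^{-1}(\bar R))\simeq V(x,r)$. Together with (iv) it gives $k_c\simeq j$ on $(0,R]$. On $(R,\infty)$ we have $k_c\simeq g$.
\end{proof}

\section{Heat kernel estimates}\label{s:hk}

\subsection{Arbitrary subordinators}
Let $\wt S:=S^{(\lambda_D)}$, and let $\wt\eta_t$ be the function \eqref{e:eta} for $\wt S$. It is obtained by replacing $\nu(du)$ with $e^{-\lambda_Du}\nu(du)$. Under \HKU\ we simply have $\wt\eta_t=\eta_t$.

\begin{thm}\label{t:main}
Suppose that \HKB\ or \HKU\ holds. Then for every subordinator $S$ and all $(t,x,y)\in(0,\infty)\times D\times D$,
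\begin{align}\label{e:main}
q(t,x,y)\asymp e^{-t\phi(\lambda_D)}\bigg[&\frac{C_0}{V(x,r)\Psi(r)}\int_0^{\Phi(r)}h(s,x,y)\,\wt\eta_t(s)\,ds\nonumber\\
&+\int_0^\infty\frac{h(s,x,y)}{V(x,\Phi^{-1}(\bar s))}\exp\Big(-\frac{c\,r^\theta}{\Phi^{-1}(s)^\theta}\Big)\wt\eta_t(s)\frac{ds}s\bigg],
\end{align}
where the first term is zero if $x=y$. The constants do not depend on $S$. If $C_0=1$ and $\Psi\simeq\Phi$, then \eqref{e:main} holds with $\simeq$ and $c=1$.
\end{thm}

\begin{proof}
By Lemma \ref{l:k}(i) and \eqref{e:tilt},
\begin{equation}\label{e:qk}
q(t,x,y)\asymp\E\big[e^{-\lambda_DS_t}k_c(S_t)\big]=e^{-t\phi(\lambda_D)}\,\E k_c(\wt S_t).
\end{equation}
By Lemma \ref{l:k}(ii), we can apply Theorem \ref{t:transfer}(ii) to $k_c$ and $\wt S$. By Lemma \ref{l:k}(iii), for a suitable $L$ we have $k_c(s/12)\ge k_{Lc}(s)/12$ and $k_c(As)\le Ak_{c/L}(s)$. Hence
$$
q(t,x,y)\asymp e^{-t\phi(\lambda_D)}\int_0^\infty k_c(s)\wt\eta_t(s)\frac{ds}s,
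$$
which is \eqref{e:main}. The last assertion follows from Lemma \ref{l:k}(v).
\end{proof}

\subsection{Subordinators with lower scaling}
Consider the following condition.

\smallskip
\noindent{\bf(LS)} $\phi\not\equiv0$, and there is $\beta>0$ such that $\phi(l\lambda)\gtrsim l^\beta\phi(\lambda)$ for $l\ge1$. This is required for all $\lambda>0$ under \HKU, and for $\lambda\ge1$ under \HKB.
\smallskip

By concavity, the range $\lambda\ge1$ can be replaced by $\lambda\ge\lambda_0$ for any $\lambda_0>0$. The assumptions of \cite{CKSV} imply (LS), see \cite[(2.3)]{CKSV}. Condition (LS) also allows a drift and arbitrarily light tails. For unbounded $\phi$ put
$$
\tau=\tau_t:=1/\phi^{-1}(1/t).
$$
By \eqref{e:phi} and \eqref{e:xn},
\begin{equation}\label{e:tau}
tw(s)\le2,\qquad t\mu(s)\le2s,\qquad x_n:=\frac{t\nu(I_n(s))}{8n}\le\frac{t\mu(s)}{4s}\le\frac12\qquad\text{for }s\ge\tau .
\end{equation}
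In the rest of the paper constants may depend on $S$.

\begin{thm}\label{t:closed}
Suppose that {\rm(LS)} holds. The following estimates hold for all $t>0$ under \HKU, and for $0<t\le T$, with any fixed $T$, under \HKB.

\noindent(i) If $R\le\tau$, then $q(t,x,y)\simeq g(\tau)$.

\noindent(ii) If $R\ge\tau$, then
\begin{equation}\label{e:closed}
q(t,x,y)\asymp k_c(\tau)+t\int_{(\tau,\infty)}e^{-\lambda_Du}k_c(u)\,\nu(du)+g(R)\sup_{\tau\le s\le R}\sE_c(s)W_t(s).
\end{equation}
\end{thm}

\begin{proof}
We use the first relation in \eqref{e:qk} throughout. Note that $\lambda_D\tau$ and $\lambda_DR$ are bounded. By (LS), $S_t>0$ a.s.\ and
\begin{equation}\label{e:negmom}
\E(\tau/S_t)^\gamma=\frac1{\Gamma(\gamma)}\int_0^\infty l^{\gamma-1}e^{-t\phi(l/\tau)}dl\lesssim1 .
\end{equation}
Also $e^{-1}=\E e^{-S_t/\tau}\le\P(S_t\le2\tau)+e^{-2}$. So there is $\epsilon\in(0,1)$ with $\P(\epsilon\tau\le S_t\le2\tau)\ge\epsilon$. By Lemma \ref{l:k}(ii) and (iii),
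\begin{equation}\label{e:L1}
q(t,x,y)\gtrsim k_c(\epsilon\tau)\gtrsim k_{c'}(\tau).
\end{equation}

(i) The lower bound follows from \eqref{e:L1}. The upper bound follows from \eqref{e:negmom}, since $k_c(s)\le2g(s)\lesssim g(\tau)(1+(\tau/s)^\gamma)$.

(ii) \emph{Lower bound.} The first term is given by \eqref{e:L1}.

For the second term, consider the event that exactly one jump exceeds $\tau$, and that the drift and the other jumps add up to at most $4\tau$. By \eqref{e:tau}, the probability of this event with the large jump in $du$ is at least $\frac12e^{-2}\,t\nu(du)$. On the event, $u\le S_t\le u+4\tau\le5u$. Hence $e^{-\lambda_DS_t}k_c(S_t)\gtrsim e^{-\lambda_Du}k_c(u)$, which gives the second term.

For the third term, fix $s\in[\tau,R]$. If $t\mu(s)\le s$, then $\Pi_t(s)\ge e^{-2}W_t(s)$ by \eqref{e:Omega} and \eqref{e:tau}. Lemmas \ref{l:lower} and \ref{l:k} then give
$$
q(t,x,y)\gtrsim k_c(s/4)W_t(s)\gtrsim k_{c'}(s)W_t(s).
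$$
If $t\mu(s)>s$, then $\phi(1/s)\ge\frac12\phi(1/\tau)$ by \eqref{e:phi}, so $s\lesssim\tau$ by (LS). In this case $q(t,x,y)\gtrsim k_{c'}(s)W_t(s)$ follows from \eqref{e:L1}, Lemma \ref{l:k}(iii) and $W_t(s)\le1$. Finally, $k_{c'}(s)\ge g(R)\sE_{c'}(s)$.

\emph{Upper bound.} By Lemma \ref{l:k}(ii), (iii) and \eqref{e:negmom},
$$
\E[k_c(S_t);S_t\le42\tau]\lesssim k_c(42\tau)\,\E(\tau/S_t)^\gamma\lesssim k_{c'}(\tau).
$$
Put $\ell(s)=j(s)/s$, and let $\Delta$ run over the jumps of $S$ up to time $t$. As $\ell$ is non-increasing, on $\{S_t>\tau\}$ we have $j(S_t)=S_t\ell(S_t)\le bt\,\ell(\tau)+\sum\Delta\,\ell(\Delta\vee\tau)$. Therefore
$$
\E[j(S_t);S_t>\tau]\le t\mu(\tau)\ell(\tau)+t\int_{(\tau,R]}j\,d\nu\le2j(\tau)+t\int_{(\tau,R]}j\,d\nu .
$$
It remains to bound the expectation of $G:=e^{-\lambda_DS_t}g(S_t)\sE_c(S_t)$ on $\{S_t>42\tau\}$. We divide this event into three parts.

First, suppose that $M_t\ge S_t/42$ or $M_t>R$. Then $M_t>\tau$ and $G\lesssim e^{-\lambda_DM_t}k_{c'}(M_t)$. This follows from Lemma \ref{l:k}(iii) in the former case and from $\sE_{c'}(M_t)\ge e^{-c'}$ in the latter. Bounding the last expression by the corresponding sum over all jumps larger than $\tau$, we get the second term of \eqref{e:closed}.

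Second, suppose that $M_t\le R$ and $S_t\ge21R$. Then $G\le g(R)$. By Lemma \ref{l:right} and \eqref{e:tau}, this event has probability at most $W_t(R)$. Since $\sE_c(R)=e^{-c}$, its contribution is bounded by a multiple of the third term.

In the remaining part, $M_t<S_t/42$ and $42\tau<S_t<21R$. Let $s_i=2^{-i}R$ and choose $i\ge1$ with $21s_i\le S_t<42s_i$. Then $s_i>\tau$ and $M_t\le s_i$. By Lemma \ref{l:right}, a given $i$ occurs with probability at most $W_t(s_i)$. By Lemma \ref{l:k}(iii) and (iv), for this $i$,
$$
G\le g(s_i)\sE_{c'}(s_i)\lesssim2^{-i}g(R)\sE_{c'/2}(s_i).
$$
Summing over $i$ gives the third term.
\end{proof}

The last term of \eqref{e:closed} accounts for many moderate jumps of $S$. Example \ref{ex:trunc} shows that it is needed in general. It can be dropped in the following cases.

\begin{cor}\label{c:onejump}
In Theorem \ref{t:closed}(ii), the last term may be omitted if one of the following holds:
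\begin{enumerate}
\item $C_0=1$ and $\Psi\simeq\Phi$;
\item $w$ satisfies {\rm(Poly-$R_1$)}, with $R_1=\infty$ under \HKU, and $b\ge0$ is arbitrary;
\item $\nu$ has a log-convex density, for instance $\phi$ is a complete Bernstein function.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\tau\le s\le R$. In case (1), by \eqref{e:tau} and Lemma \ref{l:k}(iv), (v),
$$
g(R)\sE_c(s)W_t(s)\lesssim\frac{g(R)}R\,t\mu(R)\le\frac{g(R)}R\Big(2\tau+t\int_{(\tau,R]}u\,\nu(du)\Big)\lesssim j(\tau)+t\int_{(\tau,R]}j\,d\nu .
$$
In the other two cases we show that, for some $\epsilon\in(0,1)$,
\begin{equation}\label{e:OJ}
W_t(s)\lesssim t\nu(\epsilon s,s].
\end{equation}
This suffices. Indeed, $g(R)\sE_c(s)\le k_c(s)$. By Lemma \ref{l:k}(iii), $k_c(s)W_t(s)\lesssim k_{c'}(\tau)$ if $\epsilon s\le\tau$, and $k_c(s)W_t(s)\lesssim t\int_{(\tau,R]}k_{c'}\,d\nu$ otherwise.

In case (2), fix $\delta\in(0,1)$ such that $\delta R<R_1$ for all $x,y\in D$. Upper scaling and monotonicity of $w$ give $x_n\le tw(s/(2n))\lesssim n^{\beta_2}tw(\delta s)$. Hence $x_n^n\le2^{1-n}x_n\lesssim tw(\delta s)$. Lower scaling of $w$ gives $w(\delta s)\le\nu(\epsilon s,\delta s]$ for small $\epsilon$, and \eqref{e:OJ} follows.

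In case (3), let $f$ be the density of $t\nu$. It is log-convex and integrable at infinity, hence non-increasing. Thus $x_n\le sf(s/(2n))/(16n^2)$. For $a\le s$ we have $a^2f(a)/2\le t\mu(s)\le2s$, so $f(s/(4n))\le64n^2/s$. For $n\ge3$ write
$$
\frac s{2n}=\Big(1-\frac3n\Big)\frac s{4n}+\frac3n\,\sigma,\qquad\sigma=\frac s{12}\Big(1+\frac3n\Big)\ge\frac s{12}.
$$
Log-convexity yields $x_n\le4\,(sf(s/12))^{3/n}$. Hence $x_n^n\le2^{-2n/3}x_n^{n/3}\le sf(s/12)$. For $n\le2$ we have directly $x_n^n\le x_n\le sf(s/12)$. Since $sf(s/12)\le24\,t\nu(s/24,s/12]$, we get \eqref{e:OJ}.
\end{proof}

Case (2) with $b=0$ and $\theta=2$ is the situation of \cite[Theorems 4.2 and 4.3]{CKSV}. For $C_0=0$, those theorems state Theorem \ref{t:closed}(i) together with
\begin{equation}\label{e:CKSV}
q(t,x,y)\asymp k_c(\tau)+t\,g(R)\,w(R),\qquad R\ge\tau .
\end{equation}
For the converse statements we assume reverse volume doubling, as in \cite{CKSV}, and positivity of $h$:
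\begin{equation}\label{e:RVD}
h>0\qquad\text{and}\qquad V(x,r_2)\gtrsim(r_2/r_1)^{d_1}V(x,r_1)\quad\text{for some }d_1>0,
\end{equation}
in the same range as \eqref{e:VD}. With $\kappa:=d_1/\alpha_2$, this gives
\begin{equation}\label{e:gdecay}
g(u)\lesssim(s/u)^\kappa g(s),\qquad 0<s\le u=\bar u .
\end{equation}
Part (i) below is an analogue of a result for L\'evy processes in \cite{GS}. A converse for stable-like bounds is given in \cite{GT}.

\begin{prop}\label{p:converse}
Suppose that \HKU\ and \eqref{e:RVD} hold, that $\phi$ is unbounded, and that the estimate in Theorem \ref{t:closed}(i) holds.

\noindent(i) Then {\rm(LS)} holds.

\noindent(ii) If moreover $C_0=0$, $D$ is connected, $\nu\ne0$ and \eqref{e:CKSV} holds, then {\rm(Poly-$\infty$)} holds.
\end{prop}

\begin{proof}
(i) Take $x=y$. Then $\E g(S_t)\lesssim g(\tau)$, so $\E(\tau/S_t)^\kappa\lesssim1$ by \eqref{e:gdecay}. Therefore $e^{-t\phi(l/\tau)}=\E e^{-lS_t/\tau}\lesssim l^{-\kappa}$. For a large fixed $l$ this gives $\phi(l/\tau)\ge2/t=2\phi(1/\tau)$. Since $\tau$ takes all positive values, (LS) follows by iteration.

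(ii) By (i), both \eqref{e:closed} and \eqref{e:CKSV} hold. Fix $x\ne y$, divide both by $t$, and let $t\to0$. By concavity of $\phi$ we have $\tau=O(t)$, so $k_c(\tau)/t\to0$ by Lemma \ref{l:k}(iv). By \eqref{e:tau}, $W_t(s)\le t\nu(s/2,s]+(t\mu(R)/s)^2$ for $\tau\le s\le R$. Moreover, $\sup_{s\le R}s^{-2}\sE_c(s)<\infty$, and $g(R)\sE_c(s)\nu(s/2,s]\le\int k_{c'}\,d\nu$ for $s\le R$. In the limit we obtain
\begin{equation}\label{e:J}
g(R)w(R)\asymp\int_{(0,\infty)}k_c\,d\nu .
\end{equation}
Every value $R>0$ occurs here, because $D$ is connected and unbounded.

The lower bound in \eqref{e:J} gives $\nu(R/2,R]\lesssim w(R)$. So $w$ is positive and satisfies the upper bound in (Poly-$\infty$) with some $\beta_2>0$. By Lemma \ref{l:k}(iv) and \eqref{e:gdecay},
$$
k_c(u)/g(R)\lesssim(u/R)^{\beta_2+1}\wedge(R/u)^\kappa .
$$
Summing over dyadic intervals below $R/l$, we get from the upper bound in \eqref{e:J} that
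$$
w(R)\lesssim\nu(R/l,lR]+(l^{-1}+l^{-\kappa})\,w(R),\qquad l\ge2 .
$$
For a large fixed $l$, it follows that $w(R/l)\ge(1+\epsilon)w(lR)$ for some $\epsilon>0$ and all $R>0$. Iteration gives the lower bound in (Poly-$\infty$).
\end{proof}

\subsection{Large time estimates}
The next result extends \cite[Theorem 4.7]{CKSV}.

\begin{thm}\label{t:large}
Suppose that \HKB\ holds. If $\int_1^\infty\lambda^{\gamma-1}e^{-T\phi(\lambda)}d\lambda<\infty$, then
\begin{equation}\label{e:large}
q(t,x,y)\simeq e^{-t\phi(\lambda_D)}h(1,x,y),\qquad(t,x,y)\in[T,\infty)\times D\times D .
\end{equation}
If \eqref{e:RVD} holds and $\phi$ is unbounded, then \eqref{e:large} holds for every $T>0$ if and only if $\phi(\lambda)/\log\lambda\to\infty$ as $\lambda\to\infty$.
\end{thm}

\begin{proof}
The Laplace exponent of $\wt S$ is at least $\phi-\phi(\lambda_D)$. So the integral condition gives $\E\wt S_T^{-\gamma}<\infty$. Choose $\epsilon>0$ with $\P(\wt S_T\ge\epsilon)\ge1/2$. We have
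$$
h(1,x,y)\1_{\{s\ge\epsilon\}}\lesssim k_c(s)\lesssim h(1,x,y)(1+s^{-\gamma}).
$$
Since $\wt S_t\ge\wt S_T$ for $t\ge T$, \eqref{e:large} follows from \eqref{e:qk}. This also proves sufficiency in the last assertion.

Conversely, if $q(T,x,x)<\infty$, then $\E S_T^{-\kappa}<\infty$ by \eqref{e:gdecay}. So $e^{-T\phi(\lambda)}\lesssim\lambda^{-\kappa}$, that is, $\liminf_{\lambda\to\infty}\phi(\lambda)/\log\lambda\ge\kappa/T$. Let $T\to0$.
\end{proof}

\section{Examples}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{t:log}]
By \cite{Da, Zh} for $\alpha=2$ and \cite{CKS} for $\alpha<2$, condition \HKB\ holds with $\Phi(r)=\Psi(r)=r^\alpha$, $\theta=2$, $C_0=\1_{\{\alpha<2\}}$ and $h(s,x,y)=P(s)/s$ for $s\le1$, where
$$
P(s):=\big(s\wedge\delta_D(x)^\alpha\big)^{1/2}\big(s\wedge\delta_D(y)^\alpha\big)^{1/2}.
$$
Here $\gamma=1+d/\alpha$.

The assumption on $\phi$ forces $b=0$. It also gives
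$$
\nu(s,2s]\lesssim\int(e^{-u/s}-e^{-2u/s})\,\nu(du)=\phi(2/s)-\phi(1/s)\lesssim1,\qquad s>0 .
$$
Summing over dyadic intervals, we get $\mu(s)\lesssim s$ and
$$
|\phi(1/s)-w(s)|\le\frac{\mu(s)}s+\int_{(s,\infty)}e^{-u/s}\nu(du)\lesssim1 .
$$
So $w(s)=\log(1/s)+O(1)$ on $(0,1]$, and there is $l>1$ with $\nu(s/l,s]\ge1$ for all $s\le1$. In particular,
\begin{equation}\label{e:avg}
\int_{a/(2l)}^a\nu(s/2,s]\frac{ds}s\ge\log2,\qquad 0<a\le1 .
\end{equation}
The Laplace exponents of $S$ and $\wt S$ differ by at most $\phi(\lambda_D)$, and $\wt S_1$ has finite mean. Fix any $T>0$. For $t\le T$, \eqref{e:eta-rough} gives
$$
ts^t\nu(s/2,s]\lesssim\wt\eta_t(s)\lesssim ts^t\quad(s\le1),\qquad\quad\wt\eta_t(s)\lesssim t/s\quad(s>1).
$$
Insert these bounds in Theorem \ref{t:main}. For the lower bound, apply \eqref{e:avg} with $a=(2l)^{-i}$, $i\ge0$, together with Lemma \ref{l:k}(ii) and (iii). Since $k_c(s)\simeq h(1,x,y)$ for $s\ge1/2$, we obtain
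\begin{equation}\label{e:logq}
q(t,x,y)\asymp t\int_0^{s_D}k_c(s)s^{t-1}ds,\qquad t\le T,\quad s_D:=2\big(1\vee\diam(D)^\alpha\big).
\end{equation}
On $(0,s_D]$ we have $g(s)\simeq s^{-1-d/\alpha}P(s)$.

(1) Let $T<d/\alpha$. For $R\le s\le s_D$ we have $g(s)\lesssim(R/s)^{d/\alpha}g(R)$. Together with Lemma \ref{l:k}(ii) and (iv), this yields
$$
\int_0^{s_D}g(s)\sE_c(s)s^{t-1}ds\simeq R^tg(R)\simeq r^{\alpha t-d}\Big(1\wedge\frac{\delta_D(x)}r\Big)^{\alpha/2}\Big(1\wedge\frac{\delta_D(y)}r\Big)^{\alpha/2}.
$$
This settles the case $\alpha=2$.

For $\alpha<2$ we must add the integral of $j(s)s^{t-1}$. Here $j(s)\simeq g(R)P(s)/P(R)$ for $s\le R$. Put $a=R\wedge(\delta_D(x)\vee\delta_D(y))^\alpha$. On $(0,a]$ we have $P(s)\le(s/a)^{1/2}P(R)$, so this interval contributes at most a multiple of $R^tg(R)$. On $[a,R]$ we have $P=P(R)$, and
$$
t\int_a^Rs^{t-1}ds=R^t\big(1-(a/R)^t\big)\simeq R^t\big(1\wedge t\log(R/a)\big).
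$$
Thus $q(t,x,y)\simeq R^tg(R)\big[t+\big(1\wedge t\log(R/a)\big)\big]$. For $t\le T$ this is the stated estimate.

(2) If $T>1+d/\alpha$, apply Theorem \ref{t:large}. If $T\le1+d/\alpha$, then by \eqref{e:logq},
$$
\frac{q(T,x,x)}{\delta_D(x)^\alpha}\gtrsim\int_{\delta_D(x)^\alpha}^1s^{T-2-d/\alpha}ds,
$$
which tends to infinity as $\delta_D(x)\to0$.
\end{proof}

\begin{example}\label{ex:trunc}
Let $Y^D$ be Brownian motion killed on leaving $D=\{x\in\R^d:x_d>0\}$. Then \HKU\ holds with $C_0=0$, $\Phi(r)=r^2$, $\theta=2$ and $h(s,x,y)=(1\wedge x_d/\sqrt s)(1\wedge y_d/\sqrt s)$. Let $b=0$ and $\nu(du)=u^{-1-\beta}\1_{(0,1]}(u)\,du$ with $0<\beta<1$. Then $\phi(\lambda)\simeq\lambda\wedge\lambda^\beta$, so (LS) holds, while (Poly-$\infty$) fails. We claim that, for $t\ge1/\phi(1)$ and all $x,y\in D$,
\begin{equation}\label{e:trunc}
q(t,x,y)\asymp t^{-d/2}\Big(1\wedge\frac{x_d}{\sqrt t}\Big)\Big(1\wedge\frac{y_d}{\sqrt t}\Big)e^{-c\,\Xi},\qquad\Xi:=\frac{r^2}t\wedge r\sqrt{\log(e+r/t)} .
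\end{equation}
The same exponent appears in \cite{CKK} for jump processes in $\R^d$ whose jump kernels have Gaussian decay.

For these $t$ we have $1\le\tau\simeq t$. If $R\le\tau$, the claim is Theorem \ref{t:closed}(i). Let $R\ge\tau$. The first term of \eqref{e:closed} is $\asymp g(t)e^{-cr^2/t}$, and the second vanishes.

Let $s\ge\tau$. Only $n>s/2$ contribute to $W_t(s)$, and \eqref{e:tau} gives $x_n\le1/2$ and $x_n\lesssim t/s$. For $n=\lceil s\rceil$ we have $x_n\gtrsim t/s$. Hence $-\log W_t(s)\simeq s\log(e+s/t)$. So the third term of \eqref{e:closed} is $\asymp g(R)e^{-cI}$, where
$$
I:=\inf_{\tau\le s\le R}\Big(\frac{r^2}s+s\log\Big(e+\frac st\Big)\Big).
$$

Fix a large constant $C$. If $r\le Ct$, then $I\ge2r\gtrsim r^2/t\simeq\Xi$ and $g(R)\le g(\tau)$, so \eqref{e:trunc} holds. If $r>Ct$, then $s_0:=r/\sqrt{\log(e+r/t)}$ lies in $[\tau,R]$, and both summands in $I$ are comparable to $\Xi$ at $s_0$. One summand is decreasing and the other is increasing, so $I\simeq\Xi$. Moreover $\Xi\ge r$, and so
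$$
g(t)\gtrsim g(R)\gtrsim(t/r^2)^\gamma g(t)\gtrsim e^{-\Xi}g(t).
$$
This proves \eqref{e:trunc}. For fixed $t$ and $r\to\infty$, the last term of \eqref{e:closed} is the dominant one.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKKL} J. Bae, J. Kang, P. Kim and J. Lee. Heat kernel estimates and their stabilities for symmetric jump processes with general mixed polynomial growths on metric measure spaces. arXiv:1904.10189.

\bibitem{CKK} Z.-Q. Chen, P. Kim and T. Kumagai. Global heat kernel estimates for symmetric jump processes. Trans. Amer. Math. Soc. \textbf{363} (2011), 5021--5055.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song. Heat kernel estimates for the Dirichlet fractional Laplacian. J. Eur. Math. Soc. \textbf{12} (2010), 1307--1329.

\bibitem{CK1} S. Cho and P. Kim. Estimates on the tail probabilities of subordinators and applications to general time fractional equations. Stochastic Process. Appl. \textbf{130} (2020), 4392--4443.

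\bibitem{CK2} S. Cho and P. Kim. Estimates on transition densities of subordinators with jumping density decaying in mixed polynomial orders. Stochastic Process. Appl. \textbf{139} (2021), 229--279.

\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek. Heat kernel estimates for subordinate Markov processes and their applications. arXiv:2103.10152.

\bibitem{Da} E. B. Davies. Heat kernels and spectral theory. Cambridge University Press, Cambridge, 1989.

\bibitem{GLT} T. Grzywny, {\L}. Le\.zaj and B. Trojan. Transition densities of subordinators of positive order. arXiv:1812.06793.

\bibitem{GRT} T. Grzywny, M. Ryznar and B. Trojan. Asymptotic behaviour and estimates of slowly varying convolution semigroups. arXiv:1606.04178.

\bibitem{GS} T. Grzywny and K. Szczypkowski. L\'evy processes: concentration function and heat kernel bounds. Bernoulli \textbf{26} (2020), 3191--3223.

\bibitem{GT} T. Grzywny and B. Trojan. Subordinated Markov processes: sharp estimates for heat kernels and Green functions. arXiv:2110.01201.

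\bibitem{HK} M. G. Hahn and M. J. Klass. Approximation of partial sums of arbitrary i.i.d. random variables and the precision of the usual exponential upper bound. Ann. Probab. \textbf{25} (1997), 1451--1470.

\bibitem{HM} P. Hitczenko and S. Montgomery-Smith. Measuring the magnitude of sums of independent random variables. Ann. Probab. \textbf{29} (2001), 447--466.

\bibitem{JP} N. C. Jain and W. E. Pruitt. Lower tail probability estimates for subordinators and nondecreasing random walks. Ann. Probab. \textbf{15} (1987), 75--101.

\bibitem{KN} M. J. Klass and K. Nowicki. Uniformly accurate quantile bounds via the truncated moment generating function: the symmetric case. Electron. J. Probab. \textbf{12} (2007), 1276--1298.

\bibitem{Ku} R. Kushida. Characterization of subordinate symmetric Markov processes. arXiv:2412.05030.

\bibitem{LM} G. Liu and M. Murugan. On the comparison between jump processes and subordinated diffusions. arXiv:2109.10482.

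\bibitem{Mi} A. Mimica. Heat kernel estimates for subordinate Brownian motions. Proc. Lond. Math. Soc. (3) \textbf{113} (2016), 627--648.

\bibitem{Zh} Q. S. Zhang. The boundary behavior of heat kernels of Dirichlet Laplacians. J. Differential Equations \textbf{182} (2002), 416--430.

\end{thebibliography}
\end{document}
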